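\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\Lp}{\mathrm{Lp}}
\newcommand{\size}[1]{\left\vert #1 \right\vert}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\ZFC}{\mathsf{ZFC}}

\title[Generic extendibility and Woodin cardinals]{Generically extendible cardinals and Woodin cardinals}
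\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a generically extendible cardinal $>\om_2$ yields an inner model with a Woodin cardinal, and that a local form of this hypothesis is equiconsistent with a Woodin cardinal. Three generically extendible cardinals, or one which is not the successor of a regular cardinal, imply projective determinacy in every generic extension. In contrast, two generically extendible cardinals are equiconsistent with two virtually extendible cardinals. This answers one question of Usuba and partially answers another.
\end{abstract}
\maketitle

\section{Introduction}

A small cardinal can have a large cardinal property if the witnessing embedding is allowed to appear only after forcing. For extendibility this leads to the following notion, which Ikegami introduced in connection with Boolean valued second order logic (see Usuba \cite{U}).

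\begin{define}
Let $\ka$ be an uncountable cardinal and $\alpha>\ka$. We say that $\ka$ is \emph{generically extendible at $\alpha$} if some poset $\bbP$ forces the existence of an ordinal $\beta$ and an elementary embedding $j:V_\alpha\to V_\beta^{V^\bbP}$ with critical point $\ka$ and $j(\ka)>\alpha$. If this holds for all $\alpha>\ka$, then $\ka$ is \emph{generically extendible}.
\end{define}

If the target is instead required to be the $V_\beta$ of the ground model, one obtains the \emph{virtually extendible} cardinals of Bagaria-Gitman-Schindler \cite{BGS} and Gitman-Schindler \cite{GS}. These are weaker than $0^\#$.

Usuba \cite{U} showed that each of ``$\om_1$ is generically extendible'' and ``$\om_2$ is generically extendible'' is equiconsistent with a virtually extendible cardinal. He derived $0^\#$ from a generically extendible cardinal $>\om_2$, and remarked that the Dodd-Jensen core model improves this to an inner model with a measurable cardinal. We know of no better lower bound in the literature. The known upper bound is a proper class of Woodin cardinals. He left the following problems open.

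\begin{question}[Questions 4.2 and 3.12 in \cite{U}]\label{q}
\leavevmode
\begin{enumerate}
\item How strong is a generically extendible cardinal $>\om_2$?
\item Do two virtually extendible cardinals suffice to make $\om_1$ and $\om_2$ generically extendible at the same time?
\end{enumerate}
\end{question}

Our main result raises the lower bound in (1) past a Woodin cardinal.

\begin{thm}\label{thm1}
Suppose there is a generically extendible cardinal $>\om_2$.
\begin{enumerate}
\item There is an inner model with a Woodin cardinal.
\item Every set has a sharp, and $M_1^\#(r)$ exists for every real $r$. In particular ${\bf\Pi}^1_2$-determinacy holds.
\end{enumerate}
\end{thm}

Usuba's derivation of $0^\#$ uses only the generic extendibility of $\ka$ at $\ka^+$. We compute the strength of that hypothesis exactly.

\begin{thm}\label{thm2}
Over $\ZFC$, the following statements have the same consistency strength:
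\begin{enumerate}
\item There is a Woodin cardinal.
\item Some cardinal $\ka>\om_2$ is generically extendible at $\ka^+$.
\item $\om_3$ is generically extendible at $\om_4$.
\end{enumerate}
\end{thm}

In many cases we get more Woodin cardinals. The next theorem applies, for example, if $\om_{\om+1}$ or an inaccessible cardinal is generically extendible.

\begin{thm}\label{thm3}
Suppose one of the following holds:
\begin{enumerate}
\item There are three generically extendible cardinals.
\item There is a generically extendible cardinal which is not the successor of a regular cardinal.
\end{enumerate}
Then $M_n^\#(x)$ exists for every $n<\om$ and every set of ordinals $x$. Hence projective determinacy holds in every generic extension.
\end{thm}

The number three cannot be lowered, because Question \ref{q} (2) has a positive answer.

\begin{thm}\label{thm4}
Over $\ZFC$, the following statements have the same consistency strength:
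\begin{enumerate}
\item There are two virtually extendible cardinals.
\item There are two generically extendible cardinals.
\item Both $\om_1$ and $\om_2$ are generically extendible.
\end{enumerate}
\end{thm}

We do not settle Question \ref{q} (1) completely. For full generic extendibility, a gap remains between our lower bounds and a proper class of Woodin cardinals.

In Section 2 we prove Theorem \ref{thm1} (1) and Theorem \ref{thm2}. The closest earlier argument is the one, recalled in Jensen-Steel \cite{JS}, that a stationary tower embedding with critical point $\om_{\om+1}$ is incompatible with a generically absolute core model $K$. It rests on the fact that $K$ computes successors of singular cardinals correctly. To handle an arbitrary critical point $\ka>\om_2$, we use a square sequence of $K$ to show that $(\ka^+)^K$ must acquire countable cofinality.

In Section 3 we prove Theorem \ref{thm1} (2) and Theorem \ref{thm3}. There we use the standard relativization of core model theory to the operators $M_n^\#$, which Section 2 does not need. In Section 4 we show that subproper forcing preserves the generic extendibility of $\om_1$, and deduce Theorem \ref{thm4}.

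We fix some conventions. Generic extensions are set generic, and $V$ counts as one of them. Suppose $\alpha=\beth_\alpha$ and $j:V_\alpha\to V_\beta^{V[G]}$ is elementary. In both structures every set is in bijection with an ordinal, so $\beta=\beth_\beta$ in $V[G]$. Thus $j$ is an embedding from $H_\alpha$ to $H_\beta^{V[G]}$. If its critical point is $>\om_2^V$, then $V$ and $V[G]$ have the same $\om_1$ and $\om_2$.

\section{Above $\om_2$}

In this section we obtain one Woodin cardinal. We begin with a combinatorial lemma.

Recall that $\square_\ka^{<\om}$ asserts the existence of a sequence $\seq{\calC_\xi\mid \xi<\ka^+,\ \xi\text{ limit}}$ such that:
\begin{enumerate}
\item $\calC_\xi$ is a non-empty finite set of clubs in $\xi$, each of order type $\le\ka$.
\item If $C\in\calC_\xi$ and $\zeta<\xi$ is a limit point of $C$, then $C\cap\zeta\in\calC_\zeta$.
\end{enumerate}
It follows from Jensen's $\square_\ka$. The idea of evaluating the image of a square sequence at a point of discontinuity goes back to Solovay, and equation (\ref{eq}) below is a familiar argument of Kunen.

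\begin{lemma}\label{square}
Let $K\subseteq V$ be an inner model of $\ZFC$ and $\theta$ a strong limit cardinal. Suppose that, in a generic extension $V[G]$, there is an elementary embedding $j:H_\theta^V\to H_{\theta'}^{V[G]}$ with critical point $\ka$ and $j(\ka)>(\ka^+)^V$. Let $\tau=(\ka^+)^K$, and suppose:
\begin{enumerate}
\item $j(a)\in K$ for every $a\in K\cap H^V_\theta$.
\item $\square_\ka^{<\om}$ holds in $K$.
\item $\cf^V(\tau)\ge\ka$.
\end{enumerate}
Then $\cf^{V[G]}(\tau)=\om$.
\end{lemma}
\begin{proof}
Work in $V[G]$, and suppose $\cf(\tau)>\om$. Let $\eta=\sup j``\tau$. By (3) and elementarity, $\cf(j(\tau))\ge j(\ka)>\tau$. Hence $\eta<j(\tau)$.

In $K$, fix a $\square_\ka^{<\om}$-sequence $\vec\calC$ and a function $F:\tau\times\ka\to\tau$ such that $F(\xi,\cdot)$ maps $\ka$ onto $\xi+1$ for each $\xi<\tau$. By (1), $j(\vec\calC)$ and $j(F)$ belong to $K$. Since $j$ is the identity on $\ka$, for $\xi<\tau$ we have
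\begin{equation}\label{eq}
j``(\xi+1)=\{j(F)(j(\xi),\nu)\mid\nu<\ka\}.\tag{$\dagger$}
\end{equation}
This set is in $K$, and so is its increasing enumeration. Thus $j\restriction\xi\in K$ for all $\xi<\tau$.

Pick $C\in j(\vec\calC)_\eta$. Then $C\in K$, $C$ is a club in $\eta$, and $\ot(C)\le j(\ka)$. Let $S$ be the set of all $\xi<\tau$ such that $j(\xi)$ is a limit point of $C$.

\begin{claim}
$S$ is unbounded in $\tau$.
\end{claim}
\begin{proof}[Proof of Claim]
The map $\xi\mapsto\sup j``\xi$, defined on the limit ordinals below $\tau$, is strictly increasing, continuous, and cofinal in $\eta$. Since $\cf(\tau)>\om$, the set
\[
D=\{\xi<\tau\mid \xi\text{ is a limit ordinal and }\sup j``\xi\in C\}
\]
is a club in $\tau$. For $\xi<\tau$, the set $D\cap\xi$ is computed from $C$ and $j\restriction\xi$, so it is in $K$.

Given $\xi_0<\tau$, let $\xi<\tau$ be the supremum of the first $\om$ elements of $D$ above $\xi_0$. Then $D\cap\xi$ witnesses $\cf^K(\xi)=\om$. Hence $j(\xi)=\sup j``\xi$, and this is a limit point of $C$.
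\end{proof}

Let $\xi\in S$. By coherence $C\cap j(\xi)\in j(\calC_\xi)$. Since $\calC_\xi$ is finite, $C\cap j(\xi)=j(c)$ for some $c\in\calC_\xi$. Now $\ot(j(c))<\ot(C)\le j(\ka)$, so $\ot(c)<\ka$ and $j(c)=j``c$.

As $S$ is unbounded, it follows that $C\subseteq j``\tau$ and $\ot(C)\le\ka$. By (\ref{eq}),
\[
j``\tau=\{j(F)(\gamma,\nu)\mid\gamma\in C,\ \nu<\ka\}.
\]
The right-hand side is in $K$ and has cardinality $\le\ka$ there. But its order type is $\tau=(\ka^+)^K$, a contradiction.
\end{proof}

We isolate the properties of the core model that we need.

\begin{define}\label{core}
Let $r$ be a real. An inner model $K$ of $\ZFC$ with $r\in K$ is a \emph{core model over $r$} if:
\begin{enumerate}
\item There is a $\Sigma_2$-formula $\psi$ such that $K=\{a\mid\psi(a,r)\}$ in every generic extension.
\item In $K$, $\square_\la^{<\om}$ holds for every uncountable cardinal $\la$.
\item In every generic extension, $\cf((\la^+)^K)\ge\size{\la}$ whenever $\la\ge\om_2$ is a cardinal of $K$.
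\end{enumerate}
\end{define}

\begin{fact}[Theorem 1.1 in \cite{JS}, with \cite{Sch,SZ}]\label{JS}
Suppose there is no inner model with a Woodin cardinal. Then the same is true in every generic extension, and the Jensen-Steel model $K$ is a core model over $0$. Moreover, a fixed $\Sigma_1$-formula defines $K|\om_1$ over $J_{\om_1}(\mathbb R)$ in every generic extension.
\end{fact}

The square principle in $K$ is due to Schimmerling \cite{Sch} and Schimmerling-Zeman \cite{SZ}. The weak covering property (3) originates in Mitchell-Schimmerling-Steel \cite{MSS} and Mitchell-Schimmerling \cite{MS}.

\begin{lemma}\label{noemb}
Let $K$ be a core model over a real, and $\theta$ a strong limit cardinal. Suppose $j:H^V_\theta\to H_{\theta'}^{V[G]}$ is an elementary embedding in $V[G]$ with critical point $\ka$ and $j(\ka)>(\ka^+)^V$, and $j$ maps $K\cap H^V_\theta$ into $K$. Then $\ka\le\om_2^V$.
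\end{lemma}
\begin{proof}
Suppose $\ka>\om_2^V$, and let $\tau=(\ka^+)^K$. Weak covering in $V$ gives $\cf^V(\tau)\ge\ka$, so $\cf^{V[G]}(\tau)=\om$ by Lemma \ref{square}. On the other hand $\om_2^{V[G]}=j(\om_2^V)=\om_2^V<\ka$. So weak covering applies to $\ka$ in $V[G]$ as well, and gives $\cf^{V[G]}(\tau)\ge\om_2^{V[G]}$.
\end{proof}

\begin{prop}\label{nocore}
If there is a generically extendible cardinal $>\om_2$, then there is no core model over any real.
\end{prop}
\begin{proof}
Let $\ka>\om_2$ be generically extendible. Suppose $K$ is a core model over $r$, defined by $\psi$. Take $\alpha=\beth_\alpha>\ka$ with $V_\alpha\prec_{\Sigma_2}V$, and let $j:V_\alpha\to V_\beta^{V[G]}$ witness generic extendibility at $\alpha$.

Let $a\in K\cap V_\alpha$. Then $\psi(a,r)$ holds in $V_\alpha$. Since $j(r)=r$, the statement $\psi(j(a),r)$ holds in $V_\beta^{V[G]}=H_\beta^{V[G]}$. This model is $\Sigma_1$-elementary in $V[G]$, so $\psi(j(a),r)$ holds in $V[G]$. Hence $j(a)\in K$, which contradicts Lemma \ref{noemb}.
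\end{proof}

Theorem \ref{thm1} (1) is immediate from Fact \ref{JS} and Proposition \ref{nocore}. For Theorem \ref{thm2} we replace $\Sigma_2$-definability by the local definition of $K$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Clearly (3) implies (2).

Assume (1), and let $\delta$ be Woodin. Put $\ka=\om_3$ and $\alpha=\om_4$. The set
\[
s=\{X\subseteq V_\alpha\mid \size X<\ka,\ X\cap\ka\in\ka\}
\]
is a condition in the full stationary tower $\bbP_{<\delta}$. Let $G$ be generic with $s\in G$, and $j:V\to M$ the generic ultrapower. By Woodin's theorem (see \cite{L}), $M$ is transitive, $j(\delta)=\delta$, and $V_\delta^M=V_\delta^{V[G]}$. Since $j``V_\alpha\in j(s)$, the critical point of $j$ is $\ka$ and $j(\ka)>\alpha$. So $j\restriction V_\alpha$ witnesses (3).

Finally, assume (2), as witnessed by $j:V_{\ka^+}\to V_\beta^{V[G]}$. We show that there is an inner model with a Woodin cardinal. Suppose not, and let $K$ be as in Fact \ref{JS}.

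Let $\theta=\size{V_{\ka+\om}}$, and let $\theta'$ be the cardinality of $V_{j(\ka)+\om}^{V[G]}$ in $V[G]$. These are strong limit cardinals in $V$ and $V[G]$ respectively. The elements of $H_\theta$ are exactly the sets coded by well-founded extensional relations in $V_{\ka+\om}$. Moreover $V_{\ka+\om}$ correctly recognizes the codes, and equality and membership between coded sets. The same holds for $\theta'$ in $V[G]$. By acting on codes, $j$ therefore induces an elementary embedding $j^*:H_\theta\to H_{\theta'}^{V[G]}$ which agrees with $j$ on $V_{\ka+\om}$.

Let $a\in K\cap H_\theta$, and take an infinite $\la<\theta$ with $a\in K|\la$. Then $\col(\om,\la)$ forces that $a$ belongs to the structure $K|\om_1$ defined over $J_{\om_1}(\mathbb R)$. Since $\theta$ is a strong limit, $H_\theta$ evaluates this forcing statement correctly, and likewise for $H_{\theta'}^{V[G]}$. Hence, over $V[G]$, the poset $\col(\om,j^*(\la))$ forces $j^*(a)\in K|\om_1$. By the generic absoluteness of $K$ we have $j^*(a)\in K$. This contradicts Lemma \ref{noemb}.
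\end{proof}

\section{More Woodin cardinals}

In this section we close the universe under the operators $M_n^\#$ by induction on $n$, following a scheme due to Woodin. See Steel \cite{Outline} for mice and their fine structure.

A \emph{base} is a pair $a=(\la,x)$, where $\la$ is an infinite ordinal and $x\subseteq\la$. Its \emph{size} is $\size\la$. We identify a real $r$ with $(\om,r)$. An $a$-premouse is built over $\la\cup\{\la,x\}$. Its extenders have critical points $>\la$, and its fine structural hulls contain $\la$. It \emph{projects to $a$} if one of its projecta is $\le\la$. A $k$-sound premouse is a \emph{mouse} (of degree $k$) if all its countable elementary substructures collapse to $(k,\om_1,\om_1+1)$-iterable premice. This property pulls back along weak $k$-embeddings. It is computed correctly in $H_\theta$ for every uncountable strong limit $\theta$.

The sound $a$-mice projecting to $a$ are linearly ordered by initial segment. Let $\Lp(a)$ be their union and $o(\Lp(a))\le\la^+$ its height. The least of these mice which is not $n$-small, if there is one, is $M_n^\#(a)$. Thus $M_0^\#(a)$ exists if and only if $x^\#$ does, and otherwise $o(\Lp(a))=(\la^+)^{L[x]}$.

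Let $I_n$ be the statement that $M_n^\#(a)$ exists for every base $a$. Let $I_{-1}$ be trivially true.

\begin{fact}\label{mice}
Let $n<\om$ and suppose $I_{n-1}$ holds.
\begin{enumerate}
\item $I_{n-1}$ holds in every generic extension.
\item Let $a$ be a base. All generic extensions have the same sound $a$-mice which project to $a$ and whose proper initial segments are $n$-small. In particular, if $M_n^\#(a)$ does not exist, then forcing neither adds it nor changes $\Lp(a)$.
\item If $M_n^\#(r)$ exists for every real $r$, then $M_n^\#(a)$ exists for every countable base $a$.
\item If $r$ is a real and $M_n^\#(r)$ does not exist, then there is a core model over $r$.
\end{enumerate}
\end{fact}

These are the standard tools for the successor steps of a core model induction; see \cite{BS,PFA}. For $n=0$ the model in (4) is $L[r]$. For $n>0$, item (4) is the $K$ existence dichotomy. It is the relativization of the theorem of \cite{JS} in which $M_{n-1}^\#$ supplies the $Q$-structures.

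\begin{fact}[Jensen's covering lemma, relativized]\label{cov}
Suppose $x\subseteq\la$ and $x^\#$ does not exist. Then every set of ordinals $X$ is contained in some $Y\in L[x]$ with $\size Y\le\size X+\size\la+\om_1$.
\end{fact}

We need two ways of extending $M_n^\#$ from small bases to larger ones. The first uses generic extendibility directly.

\begin{lemma}\label{up}
Suppose $I_{n-1}$ holds, $\ka$ is generically extendible, and $M_n^\#(a)$ exists for every base $a$ of size $<\ka$. Then $I_n$ holds.
\end{lemma}
\begin{proof}
Given a base $a$, take $\alpha=\beth_\alpha>\ka$ with $a\in V_\alpha$, and let $j:V_\alpha\to V_\beta^{V[G]}$ witness generic extendibility at $\alpha$. By elementarity, in $V[G]$ the operator $M_n^\#$ is defined on all bases of size $<j(\ka)$, and in particular on $a$. By Fact \ref{mice} (2), $M_n^\#(a)$ exists in $V$.
\end{proof}

The second is a version of the covering argument for lower part models (compare \cite{PFA}). We cannot assume that our hulls are countably closed, so we use a chain of hulls, in the manner of Jensen's frequent extension of embeddings lemma.

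\begin{lemma}\label{lift}
Let $n<\om$ and let $\chi$ be an infinite cardinal. Suppose $M_n^\#$ is defined on all bases of size $\le\chi^+$. If $a$ is a base with $\cf(o(\Lp(a)))\le\chi$, then $M_n^\#(a)$ exists.
\end{lemma}
\begin{proof}
Let $a=(\la,x)$ and $S=\Lp(a)$. Suppose $M_n^\#(a)$ does not exist, so that $S$ is $n$-small.

Let $\mathcal E$ be the set of all $X\prec S$ of size $\le\chi^+$ such that $a\in X$ and $X$ is cofinal in $o(S)$. We do not require $\la\subseteq X$. By assumption $\mathcal E$ has members of size $\chi$. For $X\in\mathcal E$, let $\pi_X:S_X\to S$ be the inverse of the transitive collapse, and let $a_X=(\la_X,x_X)$ be the preimage of $a$. For $X\subseteq Y$ in $\mathcal E$, let $\pi_{XY}=\pi_Y^{-1}\circ\pi_X$.

$S_X$ is a union of $n$-small sound mice projecting to $a_X$, so it is an initial segment of $M_n^\#(a_X)$. Let $Q_X$ be the least initial segment of $M_n^\#(a_X)$ which extends $S_X$ and projects to $a_X$. Then $Q_X$ and $S_X$ have the same subsets of $\la_X$. Let $k=k_X$ satisfy $\rho_{k+1}(Q_X)\le\la_X<\rho_k(Q_X)$.

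Let $R_X$ be the degree $k$ ultrapower of $Q_X$ by the long extender of length $\la$ derived from $\pi_X$. Its elements are the classes $[b,f]$, where $b\in[\la]^{<\om}$ and $f$ is a function on $[\la_X]^{\size b}$ which belongs to $Q_X$ if $k=0$, and is $r\Sigma_k$ over $Q_X$ in parameters if $k>0$. Define $R_{XY}$ in the same way from $\pi_{XY}$. For $X\subseteq Y\subseteq Z$ in $\mathcal E$, applying $\pi_{YZ}$ and $\pi_Z$ to the first coordinate gives natural maps
\[
R_{XY}\to R_{XZ}\to R_X .
\]
Each of them is a $k$-embedding when its target is well-founded.

\begin{claim}
For every $X\in\mathcal E$ of size $\chi$, there is $Y\in\mathcal E$ of size $\chi$ such that $X\subseteq Y$ and $R_{XY}$ is not a mouse.
\end{claim}
\begin{proof}[Proof of Claim]
We first check that $R_X$ is not a mouse. Suppose it is. Since $\pi_X$ is cofinal, every element of $S$ has the form $\pi_X(f)(b)$ with $f\in S_X$ and $b\in[\la]^{<\om}$. Hence $R_X$ and $S$ have the same subsets of $\la$. Since $Q_X$ is sound, $R_X$ is the $r\Sigma_{k+1}$-hull of $\la$ and the image of the standard parameter of $Q_X$. So $R_X$ projects to $a$. Its core $N$ is then a sound mouse projecting to $a$ with the same subsets of $\la$ as $S$. But $N$ is a proper initial segment of $S=\Lp(a)$, and a subset of $\la$ missing from $N$ is definable over $N$. This is impossible.

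So some countable elementary substructure $W$ of $R_X$ is ill-founded or not iterable. For $Y\supseteq X$ of size $\chi$, the range of $R_{XY}\to R_X$ has size $\le\chi$. These ranges increase continuously with $Y$, and they exhaust $R_X$. Closing off in $\om$ steps, we find $Y$ for which the range is an elementary substructure of $R_X$ containing $W$. Then $R_{XY}$ is not a mouse.
\end{proof}

Using the claim, build an increasing continuous chain $\seq{X_i\mid i<\chi^+}$ of members of $\mathcal E$ of size $\chi$ such that $R_{X_iX_{i+1}}$ is never a mouse. Let $X=\bigcup_{i<\chi^+}X_i\in\mathcal E$.

Take a large regular $\theta$ and $Z\prec H_\theta$ of size $\chi$ such that $\chi\subseteq Z$ and $Z$ contains $a$, $S$, and the chain. Let $i=Z\cap\chi^+$. Then $Z\cap X=X_i$. Let $\sigma$ be the inverse of the transitive collapse of $Z$. We have $\sigma(S_{X_i})=S_X$ and $\sigma\restriction S_{X_i}=\pi_{X_iX}$.

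The preimage of $M_n^\#(a_X)$ under $\sigma$ embeds elementarily into $M_n^\#(a_X)$, so it is a mouse and equals $M_n^\#(a_{X_i})$. Consequently $\sigma(Q_{X_i})=Q_X$. It follows that
\[
[b,f]\mapsto\sigma(f)(b)
\]
is a weak $k_{X_i}$-embedding from $R_{X_iX}$ into the mouse $Q_X$. Thus $R_{X_iX}$ is a mouse, and hence so is $R_{X_iX_{i+1}}$. This contradicts the choice of the chain.
\end{proof}

\begin{prop}\label{sharps}
If there is a generically extendible cardinal $\ka>\om_2$, then $I_0$ holds.
\end{prop}
\begin{proof}
Take $\alpha=\beth_\alpha>\ka$, and let $j:V_\alpha\to V_\beta^{V[G]}$ witness generic extendibility at $\alpha$.

Suppose $(\la,x)\in V$ is a base such that $\la<\ka$ and $x^\#$ does not exist. Then $x^\#$ does not exist in $V[G]$ either. Let $\tau=(\ka^+)^{L[x]}$. Since $j(x)=x$, the embedding $j$ maps $L_\alpha[x]$ into $L[x]$. Also $\square_\ka$ holds in $L[x]$, and $\cf^V(\tau)\ge\ka$ by Fact \ref{cov}. So Lemma \ref{square} gives $\cf^{V[G]}(\tau)=\om$.

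First suppose $\la<\om_2$. By Fact \ref{cov} in $V[G]$, the ordinal $\tau$ has a cofinal subset in $L[x]$ of order type $<\om_2^{V[G]}<\ka$. This is impossible, since $\tau$ is regular in $L[x]$. So $M_0^\#$ is defined on all bases of size $\le\om_1$ in $V$. By elementarity the same holds in $V[G]$.

Now let $\la<\ka$ be arbitrary. In $V[G]$, apply Lemma \ref{lift} with $n=0$, $\chi=\om$, and $a=(\ka,x)$. Since $o(\Lp(a))=\tau$, we find that $x^\#$ exists in $V[G]$, again a contradiction.

Hence $M_0^\#$ is defined on all bases of size $<\ka$, and Lemma \ref{up} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (2)]
Every set has a sharp by Proposition \ref{sharps}. By Proposition \ref{nocore} and Fact \ref{mice} (4) with $n=1$, the mouse $M_1^\#(r)$ exists for every real $r$. The last assertion follows from the theorem of Woodin and Neeman that the existence of $M_n^\#(r)$ for all reals $r$ implies ${\bf\Pi}^1_{n+1}$-determinacy (see \cite{MSW,N}).
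\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
In case (1), let $\ka$ be the least and $\ka'$ the greatest of three generically extendible cardinals. In case (2), let $\ka=\ka'$ be the given cardinal. Being a critical point it is regular, so it is either weakly inaccessible or the successor of a singular cardinal. In all cases $\ka'>\om_2$, and $I_0$ holds by Proposition \ref{sharps}.

Let $n\ge1$ and assume $I_{n-1}$. We prove $I_n$.

\begin{claim}
If $a=(\la,x)$ is a base with $\size\la^{++}<\ka'$, then $M_n^\#(a)$ exists.
\end{claim}
\begin{proof}[Proof of Claim]
Let $g$ be $(V,\col(\om,\la))$-generic. The poset is $\ka'$-c.c., so $\ka'$ remains generically extendible in $V[g]$ by Proposition 5.1 in \cite{U}. Also $\ka'>\om_2^{V[g]}$. By Proposition \ref{nocore}, $V[g]$ has no core model over any real. By Fact \ref{mice} (1), (4), and (3), $M_n^\#(a)$ exists in $V[g]$. By Fact \ref{mice} (2), it exists in $V$.
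\end{proof}

By Lemma \ref{up}, it suffices to show that $M_n^\#$ is defined on all bases of size $<\ka$. The claim gives this in case (1), and also when $\ka$ is weakly inaccessible.

It remains to treat $\ka=\mu^+$ with $\mu$ singular. The claim covers the bases of size $<\mu$. Suppose $a$ is a base of size $\mu$ and $M_n^\#(a)$ does not exist. Take $\alpha=\beth_\alpha>\ka$, and let $j:V_\alpha\to V_\beta^{V[G]}$ witness generic extendibility at $\alpha$. Then $j(a)=a$, so by Fact \ref{mice} (2),
\[
j(\Lp(a))=\Lp(a)^{V[G]}=\Lp(a).
\]
Thus $j$ fixes the ordinal $o(\Lp(a))\le\ka$, which is therefore $<\ka$. As $\mu$ is singular, $\chi=\cf^V(o(\Lp(a)))$ satisfies $\chi^+<\mu$. Now Lemma \ref{lift}, applied in $V$, shows that $M_n^\#(a)$ exists, a contradiction.

So $I_n$ holds for all $n$. By Fact \ref{mice} (1), this remains true in every generic extension, and projective determinacy holds there.
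\end{proof}

The induction does not cover a single generically extendible cardinal $\mu^+$ with $\mu$ regular. The obstacle is that $o(\Lp(a))$ might have cofinality $\mu$, and then Lemma \ref{lift} cannot be applied.

\begin{question}
If $\om_3$ is generically extendible, must projective determinacy hold?
\end{question}

Proposition \ref{nocore} uses only the properties listed in Definition \ref{core}, so it would also rule out any larger core model which has them. In view of Steel \cite{More}, this suggests the following.

\begin{question}
Are three generically extendible cardinals equiconsistent with a proper class of Woodin cardinals?
\end{question}

\section{Generic extendibility of $\om_1$ and $\om_2$}

In this section we prove Theorem \ref{thm4}. We use the following results of Usuba.

\begin{fact}[Propositions 2.5 and 2.6, and the proof of Theorem 3.9, in \cite{U}]\label{usuba}
\leavevmode
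\begin{enumerate}
\item Every generically extendible cardinal is virtually extendible in $L$.
\item If $\ka$ is virtually extendible, then $\om_1$ is generically extendible in $V^{\col(\om,<\ka)}$.
\item If $\ka$ is virtually extendible, then some subcomplete forcing makes $\ka=\om_2$ generically extendible.
\end{enumerate}
\end{fact}

Usuba also proved that proper forcing preserves the generic extendibility of $\om_1$. The forcing in (3) involves Namba forcing and is not proper, so we extend his preservation theorem to Jensen's subproper and subcomplete forcings.

A transitive model $N$ of $\ZFC^-$ is \emph{full} if there is $\gamma>0$ such that $L_\gamma(N)\models\ZFC^-$ and every function in $L_\gamma(N)$ from an element of $N$ into $N$ has its range in $N$. We need only the following consequence of the definitions.

\begin{fact}[Jensen \cite{J}; see also Section 2 in \cite{FS}]\label{sub}
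Let $\bbB$ be a subproper or subcomplete complete Boolean algebra. Then $\bbB$ preserves $\om_1$. Moreover, for every sufficiently large cardinal $\theta$, every regular $\tau>\theta$, and every $N=L_\tau[A]\models\ZFC^-$ with $H_\theta\subseteq N$, the following statement $(*)_{\bbB,\theta,N}$ holds:
\begin{quote}
Let $\sigma:\bar N\to N$ be elementary, where $\bar N$ is countable, transitive, and full. Let $\sigma(\bar\theta,\bar\bbB,\bar b,\bar s)=(\theta,\bbB,b,s)$, where $b\in\bbB$ is non-zero. Then some non-zero $c\le b$ forces that there is an elementary $\sigma':\bar N\to N$ such that $\sigma'(\bar\theta,\bar\bbB,\bar b,\bar s)=(\theta,\bbB,b,s)$ and the preimage of the generic filter under $\sigma'$ is $(\bar N,\bar\bbB)$-generic.
\end{quote}
\end{fact}

\begin{prop}\label{indes}
If $\om_1$ is generically extendible, then it remains so after any subproper or subcomplete forcing.
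\end{prop}
\begin{proof}
Let $\bbB$ be such a forcing and $\ka=\om_1^V$. Fix a non-zero $b\in\bbB$ and $\gamma=\beth_\gamma$ with $\bbB\in V_\gamma$. It suffices to find, in some generic extension, a $(V,\bbB)$-generic $G$ with $b\in G$ such that $\ka$ is generically extendible at $\gamma$ in $V[G]$.

Take $\theta$ as in Fact \ref{sub} with $V_\gamma\in H_\theta$, a set of ordinals $A$ coding $H_\theta$, and a regular $\tau>\max(\theta,\sup A)$. Let $N=L_\tau[A]$. Then $N=H_\tau^{L[A]}$, so $N$ is full. It remains full in every generic extension.

Take $\alpha=\beth_\alpha>\tau$, and let $j:V_\alpha\to V_\beta^{V[H]}$ witness the generic extendibility of $\ka$ at $\alpha$. The statement $(*)_{\bbB,\theta,N}$ is computed correctly in $V_\alpha$, and its image is computed correctly in $V_\beta^{V[H]}$. Hence $(*)_{j(\bbB),j(\theta),j(N)}$ holds in $V[H]$.

Since $\om_1^{V[H]}=j(\ka)>\alpha$, the model $N$ is countable in $V[H]$. So we may apply this statement to
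\[
\bar N=N,\qquad\sigma=j\restriction N,\qquad\bar b=b,\qquad\bar s=(V_\gamma,\ka).
\]
We obtain a $(V[H],j(\bbB))$-generic $G^*$ containing $j(b)$ and, in $V[H][G^*]$, an elementary $\sigma':N\to j(N)$ such that:
\begin{enumerate}
\item $\sigma'$ agrees with $j$ at $\bbB$, $b$, $V_\gamma$, and $\ka$.
\item $G=\{p\in\bbB\mid\sigma'(p)\in G^*\}$ is $(N,\bbB)$-generic.
\end{enumerate}
Then $b\in G$. Since $N$ contains all subsets of $\bbB$ in $V$, the filter $G$ is $(V,\bbB)$-generic. The ordinals below $\ka$ are countable in $N$, so $\sigma'$ fixes them, while $\sigma'(\ka)=j(\ka)>\gamma$.

Lift $\sigma'$ to an embedding from $N[G]$ to $j(N)[G^*]$, and restrict it to $V_\gamma[G]$. This gives an elementary embedding
\[
V_\gamma^{V[G]}\to V_{j(\gamma)}^{V[H][G^*]}
\]
in $V[H][G^*]$ which has critical point $\ka$ and sends $\ka$ above $\gamma$. By the intermediate model theorem, $V[H][G^*]$ is a generic extension of $V[G]$. So $G$ is as required.
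\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Clearly (3) implies (2). If (2) holds, then (1) holds in $L$ by Fact \ref{usuba} (1).

Suppose $\ka_0<\ka_1$ are virtually extendible, and let $g$ be $(V,\col(\om,<\ka_0))$-generic. By Fact \ref{usuba} (2), $\om_1$ is generically extendible in $V[g]$. The cardinal $\ka_1$ is still virtually extendible there. Indeed, for $\alpha=\beth_\alpha>\ka_1$, force over $V[g]$ to add a witnessing embedding $V_\alpha\to V_\beta$ with critical point $\ka_1$. It fixes $\col(\om,<\ka_0)$ pointwise, so it lifts to $V_\alpha[g]\to V_\beta[g]$.

By Fact \ref{usuba} (3), a subcomplete forcing over $V[g]$ makes $\ka_1=\om_2$ generically extendible. By Proposition \ref{indes}, $\om_1$ remains generically extendible in the resulting model.
\end{proof}

\end{document}
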